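# Calibrated low-latency follow-up of neutron star–black hole mergers from mismatched mode-by-mode filters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Electromagnetic follow-up of neutron star–black hole (NSBH) mergers relies on distances and viewing angles inferred from the output of a search. Mode-by-mode filtering brings higher harmonics into this step, but treats the trigger template as the true waveform. We remove this assumption without filtering the strain again. The exact likelihood of the stored signal-to-noise-ratio (SNR) samples, including those of competing templates, gives calibrated credible regions in Gaussian noise for any template bank and any SNR. The only coverage error is the probability that the source lies outside the region assigned to the trigger. We bound the remaining distance from full parameter estimation by the fraction of waveform *differences* that the filters miss, with no factor of the SNR. For analytic waveform models, including precessing ones, this fraction falls exponentially with the length of the time series. In a closed-form example, 4 s series keep this distance below 0.11% in total variation for SNRs up to 85, whereas a fixed template biases $\sin\iota$ by about fifteen times its mismatch. All results are analytic.

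---

*Introduction—* The counterpart of GW170817 was found because a gravitational-wave alert told observers where to look and how far away [1]. Neutron star–black hole (NSBH) mergers [2] could offer the next such opportunity. To use telescope time well, observers need a prompt estimate of the luminosity distance $d_L$, the inclination $\iota$ and the secondary mass, with error bars they can trust.

Rapid localization usually works from the signal-to-noise-ratio (SNR) time series of a single template. `BAYESTAR` [3] uses the $(2,2)$ mode and holds the masses and spins fixed. It is calibrated by an empirical rescaling factor, whose best value depends on the template bank [4]. Follow-up searches can supply a better template [5,6], although noise keeps it from being the true one.

Higher-order modes (HMs) can be added by filtering each harmonic separately [7] and marginalizing over the extrinsic parameters [8]. Iacovelli *et al.* [9] showed that this sharpens NSBH distances and viewing angles in a fraction of a second. Their simulations use zero noise, aligned spins and templates placed at the injected parameters. They leave open the marginalization over intrinsic parameters, calibration with noise and a discrete bank, and precession. Precession harmonics have been included in searches by adding filters [10]. One can also return to the strain and run full parameter estimation (PE) [11], now in seconds on GPUs [12]. To our knowledge, no analysis based on search outputs has a guarantee of calibration, or of agreement with full PE, when the data select the template.

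In this work we give both guarantees for the $(2,2)$, $(3,3)$ and $(4,4)$ time series of Ref. [9]. They hold at finite SNR and assume neither a Gaussian posterior nor an invertible Fisher matrix. The usual accuracy standard asks for a fractional waveform error below $1/\mathrm{SNR}$ [13]. Our accuracy requirement does not tighten with the SNR.

We build on several earlier ideas. Evaluating the likelihood of linearly compressed data is the basis of MOPED [14], and projection onto a reduced set of templates is standard in searches [15]. Nitz *et al.* [16] showed numerically that short filters convert one template's SNR series into another's. Selection on observed data is known to leave a posterior unchanged [17], and prior-dependent error certificates for dimension reduction appear in Ref. [18]. What is new here is the treatment of loudest-template selection, the SNR-independent error bound, and the proof that short time series meet it.

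*Triggers and SNR time series—* Let $x$ collect all intrinsic and extrinsic source parameters, drawn from an arbitrary prior $\pi$. The data are $d=h(x)+n$. The noise is stationary and Gaussian, with known spectrum $S_k$ in detector $k$. We use the complex inner product

$$
\langle u|v\rangle=\sum_k 4\int_{f_1}^{f_2}\frac{u_k^*(f)\,v_k(f)}{S_k(f)}\,df , \tag{1}
$$

so that $\mathrm{Re}\langle u|n\rangle$ has variance $\|u\|^2$ and the optimal SNR is $\rho=\|h\|$.

The search has $N_{\rm trig}$ possible triggers $a$, each a bank template and a time bin, with ranking statistics $r_a(d)$. Ties are broken in a fixed order. An alert is issued when the top trigger $\hat a$ has $r_{\hat a}\ge r_*$, which happens with probability $P_{\rm al}>0$.

As in Ref. [9], each trigger is assigned a region $\Omega_a$ of source parameters in advance, with $\pi(\Omega_a)>0$. Our regions may overlap, and may contain physics that the bank omits. We write

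$$
p_{\rm miss}=\Pr(x\notin\Omega_{\hat a}\mid \text{alert}). \tag{2}
$$

This number decreases as the regions are enlarged. It can be measured by passing injections through the search, without any PE, and Appendix C bounds it by a false-alarm probability.

Let $\mathbb h_{\ell\ell,k}$, for $\ell=2,3,4$, be the unit-norm mode templates of the trigger, placed at the trigger time. In each detector we keep their SNR series at the time offsets $t\in\Delta\mathbb Z$ with $|t|\le W$. These filters span a complex space $V_a$, with orthogonal projector $P_a$. Knowing the stored samples is the same as knowing $y=P_ad$.

*Marginalization with the projected likelihood—* Reference [9] lets the masses and spins change the amplitudes of the modes, but keeps their shapes fixed. This is a delicate approximation, because a phase error that barely affects the quadrupole is magnified in the HMs. For the inspiral model of Appendix B, a template with quadrupole mismatch $\mu_{22}$ gives, to leading order,

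$$
\frac{\sin\iota_{\rm fit}}{\sin\iota}\simeq1-14.6\,\mu_{22}. \tag{3}
$$

A 1% mismatch thus causes a bias of order 10%. The bias does not shrink with the SNR, so for loud events the credible interval excludes the true viewing angle.

We instead compare the stored samples with the values that each candidate source would produce in the trigger's own filters. Let $\boldsymbol\rho$ be the vector of samples, $\mathbf C$ the Gram matrix of the filters, and $\mathbf m(x)$ the noise-free samples for source $x$. The *projected likelihood* is

$$
\ln\mathcal L_a(x)=\mathrm{Re}\,\mathbf m^\dagger\mathbf C^{-1}\boldsymbol\rho-\tfrac12\mathbf m^\dagger\mathbf C^{-1}\mathbf m
=\mathrm{Re}\langle P_ah|d\rangle-\tfrac12\|P_ah\|^2 , \tag{4}
$$

with a pseudoinverse if the filters are linearly dependent. The low-latency posterior is

$$
q_a(dx)\propto\mathbf 1_{\Omega_a}(x)\,\mathcal L_a(x)\,\pi(dx). \tag{5}
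$$

For fixed $a$, this is exactly the distribution of $x$ given $y$ and $x\in\Omega_a$. The distance table and phase quadrature of Refs. [8,9] still apply to it (Appendix A).

*Calibration of the alerts—* Exactness at fixed $a$ does not by itself imply calibration, because the fact that $a$ won the search also carries information. Only a local part of that competition matters. Call $a'$ a *rival* of $a$ if $\Omega_{a'}$ meets $\Omega_a$. We say that *rivals are retained* if $V_a$ is enlarged so that $y$ determines the rankings of $a$ and of its rivals. For rankings built from matched filters, the search has already computed these extra outputs.

**Theorem 1.** *Suppose rivals are retained. For any prior, waveform model, bank and window length, a region $\mathcal C(a,y)$ to which $q_a$ assigns probability $\gamma$ satisfies*

$$
\big|\Pr(x\in\mathcal C\mid\text{alert})-\gamma\big|\le p_{\rm miss}. \tag{6}
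$$

*For any loss with values in $[0,1]$, the decision that is optimal under $q_{\hat a}$ has mean loss at most $2p_{\rm miss}$ above that of any other decision based on $\hat a$ and $y$.*

The proof is in Appendix C. Equation (6) says that every P–P curve lies within $p_{\rm miss}$ of the diagonal, with no tuning factor. It covers the sky position, distance and viewing angle. It also covers the source-frame secondary mass, which Ref. [9] found to be overconstrained.

The second statement applies, for example, to the probability of missing the host after searching a fixed volume. No method that reads the same outputs, including those of Refs. [3,9], can improve on it by more than $2p_{\rm miss}$.

If the rival outputs are unavailable, one can multiply Eq. (5) by the probability, given $x$ and $y$, that $a$ passes threshold and outranks its rivals. Theorem 1 then holds with the three time series alone.

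*Comparison with full parameter estimation—* A calibrated posterior may still be wider than necessary. We therefore compare $q_{\hat a}$ with the posterior $p$ computed from all the strain data and the whole prior. We use the total variation distance $\mathrm{TV}$, the largest difference between the probabilities that two distributions assign to one set. Let $\mathcal T$ be the mean of $\mathrm{TV}(p,q_{\hat a})$ over alerts.

Discarded signal power matters only if it could distinguish two sources. For $x,x'\in\Omega_a$, write

$$
\delta=h(x)-h(x'),\qquad s=\|(1-P_a)\delta\|.
$$

Taking suprema over pairs with $\delta\ne0$, define

$$
\epsilon=\max_a\,\sup\frac{s}{\|\delta\|},\qquad
\omega=\max_a\,\mathbb E\sup\frac{\mathrm{Re}\langle\delta|n\rangle}{\|\delta\|},\qquad
z=\sqrt{2+2\ln\frac{N_{\rm trig}}{P_{\rm al}}}. \tag{7}
$$

Here $\epsilon$ is the fractional leakage of waveform differences, and $\omega$ is the mean of the loudest noise trigger in a bank made of those differences. Neither changes when all signals are made louder.

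**Theorem 2.** *Suppose $\epsilon<1$ and set*

$$
\sigma=\frac{2\epsilon\,(\omega+z)}{1-\epsilon^2}. \tag{8}
$$

*Alternatively, let $\sigma$ be any upper bound on $s$. Then, for any ranking statistic,*

$$
\mathcal T\le p_{\rm miss}+\sigma\,(z+\sigma/2). \tag{9}
$$

*If rivals are retained,*

$$
\mathcal T\le p_{\rm miss}+\frac{\sigma}{\sqrt{2\pi}}. \tag{10}
$$

Appendix D gives the proof. With the choice (8), the prior enters only through $p_{\rm miss}$ and the logarithm in $z$. The bounds therefore remain valid for face-on sources, multimodal sky maps and the mass-ratio–spin degeneracy. Since the coverage error is at most $\mathcal T$, Eq. (9) also calibrates Eq. (5) when rivals are ignored.

The proof yields a check for individual events as well. Draw $x$ and $x'$ independently from the low-latency posterior, and set

$$
B(y)=\mathbb E\,\mathrm{erf}\big(s/\sqrt8\big). \tag{11}
$$

Let $p_a$ be the full posterior conditioned on $\Omega_a$. Averaging over the discarded data,

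$$
\tfrac12B(y)\le\mathbb E\big[\mathrm{TV}(p_a,q_a)\,\big|\,y,\ x\in\Omega_a\big]\le B(y). \tag{12}
$$

The low-latency samples thus predict the mean change under full PE to within a factor of two, without access to the strain.

*Length of the time series—* It remains to show that short windows make the leakage small. We write the signal as a finite sum of harmonics,

$$
h_k(f)=\sum_jA_{jk}\,\mathbb h_{\ell_j\ell_j,k}(f)\,g_j(\theta,t_k;f). \tag{13}
$$

Here $\theta$ denotes the intrinsic parameters and $t_k$ the arrival time relative to the trigger. The coefficients $A_{jk}$ carry the distance, orientation and antenna response. The function $g_j$ is the ratio of the $j$th harmonic to one of the three templates.

For $b>0$, let $\mathcal R$ be the rectangle $f_1-b\le\mathrm{Re}f\le f_2+b$, $|\mathrm{Im}f|\le b$. We assume that each $g_j$ is holomorphic near $\mathcal R$ and that, throughout $\Omega_a$,

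$$
|g_j|\le G\,e^{2\pi\tau|\mathrm{Im}f|}\quad\text{on }\mathcal R. \tag{14}
$$

Physically, $G$ bounds the amplitude ratio and $\tau$ bounds the difference in time–frequency track between source and template.

**Theorem 3.** *Let $1/\Delta\ge f_2-f_1+2b$ and $W\ge\tau+1/b$. Then every harmonic satisfies*

$$
\|(1-P_a)\,\mathbb h_{\ell_j\ell_j,k}\,g_j\|\le\epsilon_0\equiv9G\,e^{-1.84\,b\,(W-\tau)}. \tag{15}
$$

*Suppose also that $(\theta,t_k)$ ranges over a compact set, and that the $g_j$ are jointly holomorphic near the product of this set with $\mathcal R$. Then*

$$
\epsilon\le K\epsilon_0,\qquad\omega\le\omega_0, \tag{16}
$$

*with finite constants $K$ and $\omega_0$ that do not depend on $W$, on the coefficients $A_{jk}$, or on the prior within that set.*

The two parts are proved in Appendices E and F. Together with Theorem 2, they show that one fixed window reproduces full PE to any chosen accuracy, up to $p_{\rm miss}$, however loud the sources are. Its length grows only logarithmically with the inverse tolerance.

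Post-Newtonian inspirals satisfy the hypotheses for $b<f_1$, provided the template amplitudes do not vanish on $\mathcal R$. Several harmonics may share a template. The $(3,2)$ and $(4,3)$ modes follow the tracks of the $(2,2)$ and $(3,3)$ modes, so they need no new filters. The same is true of the precession harmonics of these modes when the precession angles are analytic, with their extra group delay included in $\tau$. The $(2,1)$ mode follows a different track and needs a fourth series to keep $\tau$ small.

Equation (15) is already useful at current sensitivities. If $\sum_k(\sum_j|A_{jk}|)^2\le\varrho^2$ across the population, Theorem 2 applies with $\sigma=2\epsilon_0\varrho$. For three orthonormal modes, $\varrho=150$ covers SNRs up to 85, the largest in the catalog of Ref. [9]. Take $W=2\,$s, the 4 s window used there for real events. The example in Appendix B has $G=1$, $b=5\,$Hz and $\tau=0.5\,$s, so $\sigma<2.75\times10^{-3}$. Hence

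$$
\mathcal T\le p_{\rm miss}+
\begin{cases}
0.11\% & \text{with rivals retained},\\
2.2\% & \text{from the three series alone},
\end{cases} \tag{17}
$$

where the second line allows $N_{\rm trig}/P_{\rm al}$ up to $10^{13}$.

*Conclusions and future work—* The three time series used in mode-by-mode filtering support inference of all source parameters from a mismatched template in noisy data. The projected likelihood makes the alerts calibrated and optimal among analyses of the same outputs, up to the miss probability. For analytic waveform models it approaches full PE exponentially with the window length, uniformly in the SNR.

These are statements about the exact posterior (5), in stationary Gaussian noise and with a correct waveform model. Monte Carlo error is additional. We have not implemented or timed the method, and inferring the intrinsic parameters requires more integration points than fixing them (Appendix A). The constant $K$ is not explicit. Theorem 3 does not cover piecewise-defined merger models, although Theorems 1 and 2 and Eq. (12) do. The natural next step is to measure $p_{\rm miss}$, $B$ and the run time for a production NSBH bank.

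## Appendix A: Projected likelihood in the coherent marginalization

Choose an orthonormal basis of $V_a$ in detector $k$, of dimension $J$. Let $\mathbf y_k$ be the coordinates of the projected data, and $\mathbf u_{jk}(\theta,t_k)$ those of the projected harmonic $\mathbb h_{\ell_j\ell_j,k}\,g_j$. Then

$$
\ln\mathcal L_a=\sum_k\Big[\mathrm{Re}\sum_jA_{jk}^*\,\mathbf u_{jk}^\dagger\mathbf y_k
-\tfrac12\sum_{j,j'}A_{jk}^*A_{j'k}\,\mathbf u_{jk}^\dagger\mathbf u_{j'k}\Big]. \tag{A1}
$$

This has the form of the likelihood in Refs. [7–9]. The products $\mathbf u^\dagger\mathbf y$ replace the mode SNRs, and $\mathbf u^\dagger\mathbf u$ replaces the mode covariance matrix. The procedure is as follows.

1. **Precompute.** For intrinsic samples in $\Omega_a$, tabulate $\mathbf u_{jk}$ as a function of arrival time.
2. **Marginalize.** At each integration point, form the two arrays in Eq. (A1). Integrate over distance and orbital phase as in Ref. [8].
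3. **Sample.** Resample the weighted points, and estimate $B$ from pairs of samples.

For three harmonics, the arrays cost $9J$ complex multiplications per detector and point. Theorems 1 and 2 do not depend on the form of $V_a$, so the windows may be replaced by a smaller singular-value basis [15]. In searches that build many templates from common filters [15,16], keeping those filters retains the rivals.

The number of points also increases. At fixed extrinsic parameters $\xi$, drawing $\theta$ from the prior in $\Omega_a$ reduces the effective sample size by the factor

$$
\Xi=\int\pi(d\theta|\xi,\Omega_a)\left[\frac{p(y|\theta,\xi)}{p(y|\xi,\Omega_a)}\right]^2 .
$$

Bound one factor of $p(y|\theta,\xi)$ by its supremum over $\theta$, and average over $y$ before selection. This gives Shtarkov's integral [19]:

$$
\mathbb E\,\Xi\le\int\sup_\theta p(y|\theta,\xi)\,dy\le\prod_i\Big(1+\frac{L_i}{\sqrt{2\pi}}\Big). \tag{A2}
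$$

The last step holds when the projected waveforms lie in a box with sides $L_i$, in SNR units, for which the integral factorizes. For a flat two-dimensional library extending to 6% mismatch, $L_i=2\rho\sqrt{0.12}$ and the bound is about 14 at $\rho=10$.

## Appendix B: Illustrative example: an error in the chirp mass

Consider a leading-order inspiral in one detector, with $S(f)\propto f^2$ above $f_1$. Suppose that source and template differ only in chirp mass. With $u=f/f_1$, the stationary-phase relation $\Psi_{\ell\ell}(f)=(\ell/2)\Psi_{22}(2f/\ell)$ gives the phase errors

$$
\Phi_\ell=c\big[(\ell/2)^{8/3}u^{-5/3}+\beta u\big]+\text{const}, \tag{B1}
$$

where $c$ measures the chirp-mass error and $\beta$ is a common time shift.

To estimate the bias, we keep the $(2,2)$ and $(3,3)$ modes, neglect their overlap, and let $f_2\to\infty$. We take the HM to be weak, so that the quadrupole fixes $\beta$. The normalized SNR density of each mode is $\lambda u^{-1-\lambda}$ on $u\ge1$, with moments $\overline{u^p}=\lambda/(\lambda-p)$. These give:

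| Mode | $\lambda$ | $\mathrm{Var}(u^{-5/3})$ | $\mathrm{Cov}(u^{-5/3},u)$ | $\mathrm{Var}(u)$ |
|---|---|---|---|---|
| $(2,2)$ | $10/3$ | $1/18$ | $-5/42$ | $45/98$ |
| $(3,3)$ | $8/3$ | $100/1521$ | $-12/65$ | $36/25$ |

To leading order in $c$, the mismatch of a mode is $\mu_{\ell\ell}=\mathrm{Var}(\Phi_\ell)/2$. Minimizing $\mu_{22}$ gives $\beta=7/27$, and then

$$
\mu_{22}=c^2/81,\qquad\mu_{33}\simeq0.193\,c^2\simeq15.6\,\mu_{22}. \tag{B2}
$$

A single detector measures the inclination through the amplitude ratio $R_{33}\sin\iota$ of the two modes. The intrinsic ratio $R_{33}$ changes negligibly over a chirp-mass error worth a radian of phase in a long inspiral. The fixed-template fit therefore multiplies $\sin\iota$ by $(1-\mu_{33})/(1-\mu_{22})$, which is Eq. (3).

The same phase errors illustrate Eq. (14), now for all three modes and any finite band. Here $g_\ell=e^{-i\Phi_\ell}$. Since $\Phi_\ell$ is real on the real axis, we may take $G=1$ and any $\tau\ge\sup_{\mathcal R}|\Phi_\ell'|/2\pi$. Choose $f_1=20\,$Hz, $b=5\,$Hz and $|c|\le2.2$, corresponding to $\mu_{22}\lesssim6\%$. Allow any arrival-time offset up to $0.1\,$s. The $(4,4)$ mode is the worst case, and

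$$
\frac{|\Phi_\ell'|}{2\pi}\le\frac{5|c|}{6\pi f_1}\left(\frac{2f_1}{f_1-b}\right)^{8/3}+0.1\,\mathrm s<0.5\,\mathrm s. \tag{B3}
$$

## Appendix C: Calibration under trigger selection

*Proof of Theorem 1.* Let $S_a$ be the event that $r_a\ge r_*$ and $a$ outranks all its rivals. Two regions that contain the same source belong to rivals. The events

$$
H_a=S_a\cap\{x\in\Omega_a\}
$$

are therefore disjoint. Each implies an alert. Conversely, an alert that is not a miss lies in $H_{\hat a}$.

For any function $\varphi(a,y,x)$, with $y=P_ad$, it follows that

$$
\mathbf 1_{\rm alert}\,\varphi(\hat a)-\sum_a\mathbf 1_{H_a}\,\varphi(a)=0
\quad\text{except on misses.} \tag{C1}
$$

If $\varphi$ takes values in an interval of length $D$ containing zero, the left side is at most $D$ in modulus. Its expectation is then at most $D\,p_{\rm miss}P_{\rm al}$ in modulus.

When rivals are retained, $S_a$ is determined by $y$. The distribution of $x$ given $y$ and $H_a$ is therefore $q_a$. When they are not, Bayes' theorem gives $q_a$ reweighted by $\Pr(S_a|x,y)$, and the rest of the proof applies to that distribution.

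For coverage, take $\varphi=\mathbf 1_{x\in\mathcal C}-\gamma$. Every term in the sum in Eq. (C1) has mean zero, and $D=1$. Dividing by $P_{\rm al}$ gives Eq. (6).

For optimality, take $\varphi$ to be the loss of the $q_a$-optimal decision minus that of the competing decision. Every term in the sum has nonpositive mean, and $D=2$. ∎

*A bound on the miss probability.* Suppose $r_a$ is a network SNR, and hence a seminorm of the data. Suppose the bank has fitting factor at least $F$, so that $\max_ar_a(h)\ge F\rho$ for every source. Let $\Omega_a$ contain every source with $r_a(h)\ge M\rho$, where $0\le M<F$. Write $r_n=\max_ar_a(n)$. On a miss,

$$
\max(r_*,\,F\rho-r_n)\le r_{\hat a}(d)\le M\rho+r_n .
$$

Thus $\rho\le2r_n/(F-M)$, and $r_*\le r_n(F+M)/(F-M)$. Consequently,

$$
p_{\rm miss}\le\frac1{P_{\rm al}}\Pr\Big(r_n\ge\frac{F-M}{F+M}\,r_*\Big). \tag{C2}
$$

The probability on the right has a Gaussian tail in $r_*$. The bound is conservative, and near the detection threshold $p_{\rm miss}$ should be measured directly.

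## Appendix D: Distance from the full posterior

Fix $a$, write $P=P_a$, and use $\perp$ for the action of $1-P$. Let $\mathbb E_a$ refer to the following experiment. Draw $x$ from $\pi$ conditioned on $\Omega_a$, generate $d$, and then draw $x'$ from $q_a$ using only $y$. Given $y$, the points $x$ and $x'$ are independent with distribution $q_a$. The noise $n_\perp$ is independent of $(x,x',y)$.

*Proof of Eq. (12).* Condition on $y$. Let $Q_x$ be the Gaussian distribution of $d_\perp$ for source $x$, and let $\bar Q=\int Q_x\,q_a(dx)$. The distance between the joint distribution of $(x,d_\perp)$ and the product of its marginals can be computed by conditioning on either variable. Hence

$$
\mathbb E_a[\mathrm{TV}(p_a,q_a)|y]=\int\mathrm{TV}(Q_x,\bar Q)\,q_a(dx). \tag{D1}
$$

Unit Gaussians whose means are a distance $s$ apart satisfy

$$
\mathrm{TV}(Q_x,Q_{x'})=\mathrm{erf}(s/\sqrt8)\le s/\sqrt{2\pi}. \tag{D2}
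$$

Convexity bounds Eq. (D1) above by $B$. The triangle inequality through $\bar Q$ bounds $B$ by twice Eq. (D1). ∎

*Proof of Theorem 2.* We first treat selection. For events $T_a$ with $\sum_a\pi(\Omega_a)\Pr_a(T_a)\le P_{\rm al}$, define

$$
[X]_T=\frac1{P_{\rm al}}\sum_a\pi(\Omega_a)\,\mathbb E_a[\mathbf 1_{T_a}X].
$$

This is an integral against a measure of mass at most one. We use two choices: $T_a=O_a$, the event that $a$ produces the alert, and $T_a=S_a$. The second is allowed because the $H_a$ are disjoint and imply an alert.

If $X\ge0$ and $\Pr_a(X>u)\le e^{-u^2/2}$ for every $a$ and $u\ge0$, then

$$
[X^2]_T\le\int_0^\infty\min\Big(1,\frac{N_{\rm trig}}{P_{\rm al}}\,e^{-u/2}\Big)du=z^2. \tag{D3}
$$

Next we show that

$$
[s^2]_T\le\sigma^2. \tag{D4}
$$

This is immediate if $\sigma$ is an upper bound on $s$. For the choice (8), define on $V_a$ the function

$$
\Gamma(v)=\sup\frac{\mathrm{Re}\langle\delta|v\rangle}{\|\delta\|},
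$$

with the supremum over differences in $\Omega_a$. It is convex and 1-Lipschitz. Averaging over $n_\perp$ and using Jensen's inequality gives $\mathbb E\,\Gamma(Pn)\le\omega$. A 1-Lipschitz function of a standard Gaussian vector exceeds its mean by more than $u$ with probability at most $e^{-u^2/2}$ [20]. So Eq. (D3) applies to $(\Gamma(Pn)-\omega)_+$.

The residuals $v=y-Ph(x)$ and $v'=y-Ph(x')$ both have the distribution of $Pn$, because $(x,y)$ and $(x',y)$ have the same distribution. Since $P\delta=v'-v$ and the set of differences is symmetric,

$$
(1-\epsilon^2)\|\delta\|^2\le\|P\delta\|^2=\mathrm{Re}\langle\delta|v'-v\rangle\le\|\delta\|\,\big(\Gamma(v)+\Gamma(v')\big).
$$

Therefore

$$
s\le\frac{\epsilon}{1-\epsilon^2}\,\big(\Gamma(v)+\Gamma(v')\big). \tag{D5}
$$

The SNR has dropped out, because two waveforms that fit the stored samples differ by an amount set by the noise. Equation (D3) and Minkowski's inequality now give Eq. (D4).

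By convexity,

$$
\mathrm{TV}(p,q_a)\le p(\Omega_a^c)+p(\Omega_a)\,\mathrm{TV}(p_a,q_a).
$$

Averaging over alerts yields

$$
\mathcal T\le p_{\rm miss}+[\mathrm{TV}(p_a,q_a)]_O. \tag{D6}
$$

Suppose rivals are retained. Then $O_a\subset S_a$, and $S_a$ depends only on $y$. Equations (12), (D2) and (D4) give

$$
[\mathrm{TV}]_O\le[\mathrm{TV}]_S\le[B]_S\le\frac{[s]_S}{\sqrt{2\pi}}\le\frac{\sigma}{\sqrt{2\pi}},
$$

which proves Eq. (10).

In general, $dp_a/dq_a$ is proportional to

$$
\mathcal L_\perp=\exp\big(\mathrm{Re}\langle h_\perp|d\rangle-\tfrac12\|h_\perp\|^2\big).
$$

Substituting $d=h(x)+n$ gives

$$
\frac{\mathcal L_\perp(x')}{\mathcal L_\perp(x)}=e^{-sZ-s^2/2},\qquad Z=\frac{\mathrm{Re}\langle\delta_\perp|n\rangle}{s}.
$$

Given $(x,x',y)$, the variable $Z$ is standard normal; we set $Z=0$ when $s=0$. The mean of this likelihood ratio over $x'$ is $dq_a/dp_a$ at $x$. Jensen's inequality and $1-e^{-u}\le u$ then give

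$$
\mathrm{TV}(p_a,q_a)=\mathbb E_a\Big[\Big(1-\frac{dq_a}{dp_a}\Big)_+\,\Big|\,d\Big]\le\mathbb E_a\big[sZ_++s^2/2\,\big|\,d\big].
$$

The event $O_a$ depends only on $d$, and Eq. (D3) applies to $Z_+$. By Cauchy–Schwarz, $[\mathrm{TV}]_O\le\sigma z+\sigma^2/2$. With Eq. (D6), this proves Eq. (9). ∎

## Appendix E: Leakage of a single harmonic

We prove Eq. (15) by constructing a filter. The taper is the one Knab used for band-limited interpolation [21]. Fix a detector and a harmonic, and drop their labels.

Put $w=(W-\tau)/2$ and $T=\tau+w$. Let $\chi(t)$ be the indicator of $[-T,T]$ convolved with the Kaiser window $I_0(2\pi b\sqrt{w^2-t^2})$, $|t|\le w$, normalized to unit area. Then $\chi$ is continuous, lies between 0 and 1, and vanishes for $|t|\ge W$. Its Fourier transform is

$$
\hat\chi(\nu)=\frac{\sin2\pi T\nu}{\pi\nu}\,\kappa(\nu),\qquad
\kappa(\nu)=\frac{b\,\sin\big(2\pi w\sqrt{\nu^2-b^2}\big)}{\sqrt{\nu^2-b^2}\,\sinh2\pi wb}, \tag{E1}
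$$

where $\kappa$ is entire and $\kappa(0)=1$. Define

$$
g_W(f)=\sum_{t\in\Delta\mathbb Z}c_t\,e^{-2\pi ift},\qquad
c_t=\Delta\,\chi(t)\int_{f_1-b}^{f_2+b}g(\zeta)\,e^{2\pi i\zeta t}\,d\zeta. \tag{E2}
$$

Since $\mathbb h\,g_W\in V_a$ and $\|\mathbb h\|=1$, it suffices to bound $|g_W-g|$ on $[f_1,f_2]$.

Poisson summation applies because $\hat\chi=O(\nu^{-2})$. It gives

$$
g_W(f)=\sum_{\alpha\in\mathbb Z}\int_{f_1-b}^{f_2+b}g(\zeta)\,\hat\chi(\nu_\alpha)\,d\zeta,\qquad\nu_\alpha=\zeta-f-\alpha/\Delta.
$$

Indent the path above $\zeta=f$ and split $\sin2\pi T\nu_\alpha$ into two exponentials. Move the $e^{+2\pi iT\nu_\alpha}$ part to the upper boundary of $\mathcal R$, and the other part to the lower boundary. For $\alpha=0$, the second move crosses a pole and contributes $g(f)$. For $\alpha\ne0$, the sampling condition puts the pole at least $b$ outside $\mathcal R$. Hence

$$
|g_W(f)-g(f)|\le\frac G{2\pi}\sum_\alpha\oint_{\partial\mathcal R}e^{-2\pi w|\mathrm{Im}\,\zeta|}\,\frac{|\kappa(\nu_\alpha)|}{|\nu_\alpha|}\,|d\zeta|. \tag{E3}
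$$

On the contour, write $\nu_\alpha=\nu=\xi+i\eta$, with $|\nu|\ge b$ and $|\eta|\le b$. The identity $|\nu^2-b^2|^2=(|\nu|^2-b^2)^2+4b^2\eta^2$ implies $|\nu^2-b^2|\le|\nu|^2-b^2+2b|\eta|$. Thus

$$
\big(\mathrm{Im}\sqrt{\nu^2-b^2}\big)^2=\tfrac12\big(|\nu^2-b^2|-\mathrm{Re}\,\nu^2+b^2\big)\le\eta^2+b|\eta|.
$$

The function $\sqrt{\eta^2+b|\eta|}-|\eta|$ increases with $|\eta|$, so it is at most $(\sqrt2-1)b$. Using $|\sin u|\le e^{|\mathrm{Im}\,u|}$ in Eq. (E3), we obtain

$$
|g_W-g|\le\frac{G\,e^{(\sqrt2-1)2\pi wb}}{2\pi\sinh2\pi wb}\sum_\alpha\oint_{\partial\mathcal R}\frac{b\,|d\zeta|}{|\nu_\alpha|\,|\nu_\alpha^2-b^2|^{1/2}}. \tag{E4}
$$

On a horizontal side, $|\nu^2-b^2|^2=\xi^4+4b^4\ge\frac45(\xi^2+b^2)^2$. The ranges of $\xi$ for different $\alpha$ do not overlap. Each such side therefore contributes at most $(5/4)^{1/4}\pi<3.4$ to the sum.

On a vertical side, $|\xi|\ge b$ and $|\nu^2-b^2|\ge2|\xi\eta|$. Each integral is at most $\sqrt8\,(b/|\xi|)^{3/2}$. The values of $\xi$ are at least $2b$ apart, so each such side contributes at most

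$$
2\sqrt8\sum_{j\ge0}(2j+1)^{-3/2}<9.6 .
$$

The sum in Eq. (E4) is therefore below 26. Finally, $2\pi wb=\pi b(W-\tau)\ge\pi$, so $1/\sinh2\pi wb<2.01\,e^{-2\pi wb}$. This gives

$$
|g_W-g|\le9G\,e^{-(2-\sqrt2)\pi b(W-\tau)},
$$

and $(2-\sqrt2)\pi>1.84$. ∎

The construction is numerically stable. Bessel's inequality gives $\sum_t|c_t|^2\le G^2$. Discarding eigenvectors of $\mathbf C$ with eigenvalue below $\lambda_{\min}$ therefore adds at most $G\sqrt{\lambda_{\min}}$ to Eq. (15).

## Appendix F: Leakage of waveform differences

Equation (15) does not directly control $\epsilon$, because a difference of two waveforms can be arbitrarily small. Analyticity supplies the missing step. Similar arguments have been used to prove Bernstein inequalities for analytic families [22].

We use two classical facts [23]. First, every ideal of germs of holomorphic functions at a point $\lambda_0$ is finitely generated. Second, division can be carried out with bounds, as follows. Let $\phi_1,\dots,\phi_r$ be holomorphic on a neighborhood $U$ of $\lambda_0$. There are a smaller neighborhood $U_0$ and a constant $C_0$ such that every bounded holomorphic $\phi$ on $U$, whose germ lies in the ideal of the $\phi_i$, can be written

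$$
\phi=\sum_{i=1}^r\beta_i\phi_i\ \text{ on }U_0,\qquad|\beta_i|\le C_0\sup_U|\phi|. \tag{F1}
$$

*Proof of Eq. (16).* Fix a trigger and a detector. Let $\lambda$ collect the amplitudes, intrinsic parameters and arrival times of two waveforms of the form (13), and let $\delta(\lambda)$ be their difference. The ratio $s/\|\delta\|$ is unchanged by a common rescaling of the amplitudes. We may therefore take all amplitudes in the closed unit disk, so that $\lambda$ ranges over a compact set.

Choose a complex neighborhood $U$ of this set on which $\delta$ is holomorphic, the amplitudes are below 2, and Eq. (14) holds with $2G$. This choice does not depend on $W$. If there are $n_h$ harmonics, Appendix E gives

$$
\sup_U\|(1-P_a)\delta\|\le8n_h\epsilon_0. \tag{F2}
$$

Fix $\lambda_0$ in the compact set. Consider the ideal generated by the germs of all the functions $\langle u|\delta(\lambda)\rangle$, with $u$ any filter of finite norm. Finitely many of them generate it, say $\phi_i=\langle u_i|\delta\rangle$ with $\|u_i\|=1$. These generators do not depend on $W$ either.

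For any unit filter $v$, the function

$$
\phi=\langle v|(1-P_a)\delta\rangle=\langle(1-P_a)v|\delta\rangle
$$

belongs to this ideal. Equations (F1) and (F2) give

$$
|\phi(\lambda)|\le8n_h\epsilon_0\,C_0\sum_i|\phi_i(\lambda)|\le8n_hrC_0\,\epsilon_0\,\|\delta(\lambda)\|\quad\text{on }U_0.
$$

Take the supremum over $v$, and cover the compact set by finitely many neighborhoods $U_0$. Adding detectors in quadrature and maximizing over triggers gives $\epsilon\le K\epsilon_0$. Enlarging $V_a$ to retain rivals can only reduce $\epsilon$.

To bound $\omega$, let $P^{(m)}$ project onto the windows with $W=\tau+m/b$, for $m\ge1$. These spaces are nested and have real dimension $D_m=O(m)$. A normalized difference $\hat\delta$ has the convergent expansion

$$
\hat\delta=P^{(1)}\hat\delta+\sum_{m\ge1}\big(P^{(m+1)}-P^{(m)}\big)\hat\delta,
$$

in which the $m$th summand has norm at most $9KG\,e^{-1.84m}$. Since $\mathbb E\|P^{(m)}n\|\le\sqrt{D_m}$,

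$$
\omega\le\sqrt{D_1}+9KG\sum_{m\ge1}e^{-1.84m}\sqrt{D_{m+1}}\equiv\omega_0<\infty. \qquad ∎
$$
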